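\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Commutators of Peiffer type]{Commutators of Peiffer type relative to a Birkhoff subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach to each Birkhoff subcategory of a semi-abelian category a family of commutators analogous to the categorical Peiffer commutator. With them we answer three questions of Everaert and Van der Linden on the relative commutator: we determine when it is stable under regular images and when it preserves joins, and we extend it to any number of variables. Preservation of joins turns out to imply stability. The same commutators describe the central extensions of every dimension, which yields Hopf formulas in all degrees for an arbitrary Birkhoff subcategory.
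\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\A$ be a semi-abelian category \cite{JMT} and $\B$ a \emph{Birkhoff subcategory} of $\A$, that is, a full reflective subcategory closed under subobjects and regular quotients \cite{JK}. We write $V(X)$ for the kernel of the unit of the reflection at $X$. Then $V$ is a normal subfunctor of the identity which preserves regular epimorphisms. Conversely, any such functor comes from the Birkhoff subcategory of the objects on which it vanishes \cite{EV04}. In a variety of groups, $V(X)$ is the verbal subgroup.

The regular image of a subobject $M$ along a morphism $f$ is denoted by $f(M)$. We shall use freely that images preserve joins, that regular epimorphisms are cokernels, and that they send normal subobjects to normal subobjects \cite{BB}. Protomodularity enters in the following form: for any idempotent endomorphism $e$ of an object $W$,
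\begin{equation}\label{proto}
W=\Ker e\vee e(W).
\end{equation}

The subcategory $\B$ determines a notion of central extension \cite{JK} and, by iteration, one of \emph{$n$-fold central extension} \cite{EGV,Ev10}. Centrality is measured by a subobject $L(X;K_1,\dots,K_n)$ of $X$, whose recursive definition makes sense for arbitrary normal subobjects $K_1,\dots,K_n$ of $X$. For $n=0$ it is $V(X)$. For $n\geq1$, let $(R,p_1,p_2)$ be the kernel pair of $X\to X/K_n$, put $K_i'=p_1^{-1}(K_i)\wedge p_2^{-1}(K_i)$, and set
\begin{equation}\label{rec}
L(X;K_1,\dots,K_n)=p_2\bigl(L(R;K'_1,\dots,K'_{n-1})\wedge \Ker p_1\bigr).
\end{equation}
An $n$-fold extension is a certain kind of commutative $n$-cube of regular epimorphisms. Let $X$ be its initial vertex and $K_1,\dots,K_n$ the kernels of the arrows leaving $X$. By \cite{EGV,Ev10}, the extension is central if and only if $L(X;K_1,\dots,K_n)=0$, and it is made central in the universal way by dividing $X$ by this subobject.

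Everaert and Van der Linden \cite{EV12} defined the \emph{relative commutator} of two normal subobjects $M$ and $N$ of an object by
\[
[M,N]_\B=L(M\vee N;M,N).
\]
It extends the commutator introduced for $\Omega$-groups in \cite{Ev07}, and specializes to the commutator of groups, the Peiffer commutator of precrossed modules and a commutator of loops built from associators \cite{Ev07,EV11}. The final section of \cite{EV12} leaves the following questions open.
\begin{enumerate}
\item[(Q1)] For which $\B$ is the commutator \emph{stable under regular images}, in the sense that $p[M,N]_\B=[p(M),p(N)]_\B$ for every regular epimorphism $p$?
\item[(Q2)] For which $\B$ does it \emph{preserve joins}, in the sense that $[M,N\vee N']_\B=[M,N]_\B\vee[M,N']_\B$?
\item[(Q3)] Is there a relative commutator of three or more normal subobjects?
\end{enumerate}
Concerning (Q1), it is necessary but not sufficient that $\B$ contain the abelian objects, and for $\Omega$-groups there is a criterion in terms of identities \cite{Ev07,EV12}.

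These questions are hard to approach through the recursion \eqref{rec}, which has been solved one case at a time. This was done in \cite{EGV} for groups relative to abelian, nilpotent and solvable groups, and for precrossed modules of groups. Further cases are Leibniz and Lie $n$-algebras \cite{CKLV}, protoadditive reflectors \cite{EG}, and abelianization under the ``Smith is Huq'' condition \cite{RV}. Recently Gran, Gray and Volpe treated one-dimensional extensions relative to nilpotent objects \cite{GGV}.

Closely related is the work of Cigoli, Duvieusart, Gran and Mantovani \cite{CDGM}. Under a hypothesis on actions, they showed that an extension of internal precrossed modules over a fixed base, with domain $X$ and kernel $K$, is central exactly when the Peiffer commutator $\la K,X\ra$ of \cite{CMM} vanishes. Following them, we test centrality with a commutator defined as the \emph{image of a kernel in a coproduct}, which is therefore preserved by regular images. Our proof also resembles theirs in checking a condition on a split extension separately on its kernel and on its section. We shall see that these ideas apply to any $\B$ and in any dimension.

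In the next section we construct the commutators, solve the recursion \eqref{rec} (Theorem \ref{main}) and answer (Q3). The third section answers (Q1), for any number of variables (Theorems \ref{stable} and \ref{stable3}). The fourth section answers (Q2) (Theorem \ref{joins}) and applies the answer to linear algebras and to groups. In the last section we deduce the Hopf formulas.

\section{Main result}

Let $(M_s)_{s\in S}$ be a finite family of objects, and $M_S$ its coproduct. We write $\varepsilon_s$ for the idempotent of $M_S$ which is zero on $M_s$ and the identity on the other summands. The \emph{cross effect} of $V$ is
\[
V(M_1|\cdots|M_r)=V(M_1+\dots+M_r)\wedge\Ker\varepsilon_1\wedge\dots\wedge\Ker\varepsilon_r.
\]
When the $M_i$ are subobjects of $X$, we define their \emph{commutator} $\la M_1,\dots,M_r\ra$ as the image of $V(M_1|\cdots|M_r)$ under the canonical morphism $M_1+\dots+M_r\to X$. In particular $\la M\ra=V(M)$. The commutator of the empty family is $0$.

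\begin{rem}
For $\B=0$ the functor $V$ is the identity, and we obtain the Higgins commutators of \cite{MM,HL,HV}, which we denote by $\la M_1,\dots,M_r\ra_0$. The calculus of cross effects and, in this case, the rules of Proposition \ref{rules} are due to Hartl, Loiseau and Van der Linden \cite{HL,HV}; see also \cite{BP}. We give the proofs for a general $V$.
\end{rem}

\begin{lemma}\label{idem}
Let $(e_s)_{s\in S}$ be a finite family of commuting idempotents of an object $W$.
\begin{enumerate}
\item Let $(e'_s)_{s\in S}$ be such a family on $W'$, and $q\colon W\to W'$ a regular epimorphism with $qe_s=e'_sq$ for all $s$. Then $q(\bigwedge_s\Ker e_s)=\bigwedge_s\Ker e'_s$.
\item $W$ is the join, over $J\subseteq S$, of the subobjects
\[
W_J=\bigwedge_{s\in J}\Ker e_s\wedge\bigwedge_{s\notin J}e_s(W).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel and the image of each $e_s$ are stable under the other idempotents. By induction it is thus enough to consider a single idempotent $e$, and then (2) is \eqref{proto}.

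For (1), the subobject $q(\Ker e)$ is normal in $W'$ and contained in $\Ker e'$. Let $\pi$ be its cokernel. Since $\pi q$ vanishes on $\Ker e$, it factors through $W\to e(W)$, so that $\pi qe=\pi q$. Hence $\pi e'=\pi$, which gives $\Ker e'\leq\Ker\pi=q(\Ker e)$.
\end{proof}

\begin{lemma}\label{cover}
Let $m_s\colon M_s\to X$, for $s\in S$, be a finite family of morphisms. Let $S_1,\dots,S_n$ be subsets of $S$, where $n\geq0$, and let $e_i$ be the composite of the $\varepsilon_s$ with $s\in S_i$. Then the image in $X$ of
\[
W=V(M_S)\wedge\Ker e_1\wedge\dots\wedge\Ker e_n
\]
is the join of the commutators of the families $(m_s(M_s))_{s\in J}$, where $J\subseteq S$ meets every $S_i$.
\end{lemma}

\begin{proof}
The sum of the regular epimorphisms $M_s\to m_s(M_s)$ is a regular epimorphism, and it remains one after applying $V$. By Lemma \ref{idem}(1) we may therefore assume that the $m_s$ are monomorphisms.

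The object $W$ is stable under the $\varepsilon_s$, so it is the join of the $W_J$ of Lemma \ref{idem}(2). The subobject of $M_S$ fixed by all $\varepsilon_s$ with $s\notin J$ is the partial coproduct $M_J$. As $M_J$ is a retract of $M_S$, we have $V(M_S)\wedge M_J=V(M_J)$. If $J$ misses some $S_i$, then $e_i$ is the identity on $M_J$, and $W_J=0$. If $J$ meets every $S_i$, then each $\Ker e_i$ contains $\Ker\varepsilon_s$ for some $s\in J$, and $W_J$ is the cross effect of $V$ at $(M_s)_{s\in J}$.
\end{proof}

\begin{prop}\label{rules}
The commutator is symmetric and monotone, and has the following properties.
\begin{enumerate}
\item $f\la M_1,\dots,M_r\ra=\la f(M_1),\dots,f(M_r)\ra$ for every morphism $f\colon X\to Y$.
\item $\la M_1,\dots,M_r\ra\leq V(X)$, and $\la M_1,\dots,M_r\ra\leq M_i$ whenever $M_i$ is normal in $X$.
\item For any list $\mathbf M$ of subobjects, possibly empty,
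\[
\la\mathbf M,N\vee N'\ra=\la\mathbf M,N\ra\vee\la\mathbf M,N'\ra\vee\la\mathbf M,N,N'\ra.
\]
\item If $\varphi\colon\{1,\dots,s\}\to\{1,\dots,r\}$ is surjective and $N_j\leq M_{\varphi(j)}$ for all $j$, then $\la N_1,\dots,N_s\ra\leq\la M_1,\dots,M_r\ra$.
\end{enumerate}
\end{prop}

\begin{proof}
Symmetry, monotonicity and the first part of (2) follow from the functoriality of $V$. Lemma \ref{cover}, with the $S_i$ all the singletons, shows that a commutator can be computed from any morphisms having the given subobjects as images. This proves (1). Applying (1) to $X\to X/M_i$ gives the rest of (2), since a commutator with a zero entry vanishes.

For (3), compute the left hand side from the morphism $N+N'\to X$. Then apply Lemma \ref{cover} with $N$ and $N'$ as separate summands which together form one of the sets $S_i$. By (3), two equal entries can be merged without decreasing the commutator. With monotonicity this gives (4).
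\end{proof}

For normal subobjects $K_1,\dots,K_r$ of $X$, with $r\geq1$, we put
\[
\la K_1,\dots,K_r\ra^X=\la K_1,\dots,K_r\ra\vee\la K_1,\dots,K_r,X\ra.
\]
When $r=2$ and $\B$ consists of the abelian objects, this is the normalization of the Smith commutator \cite{HV}. Its familiar properties hold for every $r$ and every $\B$.

\begin{prop}\label{normal}
The subobject $\la K_1,\dots,K_r\ra^X$ is normal in $X$ and contained in $V(X)\wedge K_1\wedge\dots\wedge K_r$. It is symmetric and monotone, it is preserved by regular epimorphisms $X\to Y$, and it preserves binary joins in each variable. Moreover:
\begin{enumerate}
\item $\la K_1,\dots,K_r,K\ra^X\leq\la K_1,\dots,K_r\ra^X$ for any normal subobject $K$;
\item $\la K_1,\dots,K_r\ra^X=\la K_1,\dots,K_r\ra$ if $X=K_1\vee\dots\vee K_r$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{cover}, $\la K_1,\dots,K_r\ra^X$ is the image of the normal subobject
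\[
V(K_1+\dots+K_r+X)\wedge\Ker\varepsilon_1\wedge\dots\wedge\Ker\varepsilon_r
\]
along a split epimorphism, so it is normal. By Proposition \ref{rules}(4), both $\la K_1,\dots,K_r,K\ra$ and $\la K_1,\dots,K_r,K,X\ra$ lie in $\la K_1,\dots,K_r,X\ra$, which proves (1). Preservation of joins follows from Proposition \ref{rules}(3), the extra terms being absorbed thanks to (1). For (2), expand the entry $X$ by Proposition \ref{rules}(3) and apply Proposition \ref{rules}(4) to each term. The other assertions are immediate from Proposition \ref{rules}.
\end{proof}

We can now solve the recursion \eqref{rec}. For $I\subseteq\{1,\dots,n\}$ we write $K_I=\bigwedge_{i\in I}K_i$, with $K_\emptyset=X$.

\begin{theorem}\label{main}
Let $\B$ be a Birkhoff subcategory of a semi-abelian category, and $K_1,\dots,K_n$ normal subobjects of an object $X$, with $n\geq1$. Then
\[
L(X;K_1,\dots,K_n)=\bigvee\la K_{I_1},\dots,K_{I_r}\ra^X,
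\]
where the join runs over the partitions $\{I_1,\dots,I_r\}$ of $\{1,\dots,n\}$.
\end{theorem}

\begin{proof}
Let $P$ be the coproduct of the $K_I$, over all $I\subseteq\{1,\dots,n\}$. Let $e_i$ be the idempotent of $P$ which is zero on the summands with $i\in I$ and the identity on the others. We first prove, by induction on $n\geq0$, that
\begin{equation}\label{claim}
L(X;K_1,\dots,K_n)\text{ is the image in $X$ of }W=V(P)\wedge\bigwedge_{i\leq n}\Ker e_i.
\end{equation}
For $n=0$ we have $P=X$ and there is nothing to prove.

Let $n\geq1$, and take $R$ and $K_i'$ as in \eqref{rec}. Write $\delta\colon X\to R$ for the diagonal, and consider the idempotent $e=\delta p_1$ of $R$. For $I\subseteq\{1,\dots,n-1\}$, the subobject $K'_I=R\wedge(K_I\times K_I)$ is stable under $e$. The restriction of $e$ to it has image $\delta(K_I)$ and kernel $0\times K_{I\cup\{n\}}$. By \eqref{proto},
\[
[\delta,(0,1)]\colon K_I+K_{I\cup\{n\}}\longrightarrow K'_I
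\]
is a regular epimorphism. The sum of these morphisms is a regular epimorphism from $P$ to the coproduct of the $K'_I$, compatible with the idempotents $e_1,\dots,e_{n-1}$. Let $h\colon P\to R$ be the resulting morphism. By Lemma \ref{idem}(1) and the induction hypothesis, $h$ maps
\[
W'=V(P)\wedge\bigwedge_{i<n}\Ker e_i\qquad\text{onto}\qquad L'=L(R;K'_1,\dots,K'_{n-1}).
\]
Now $he_n=eh$, as one sees on each summand. Since $W'$ is stable under $e_n$, it follows that $L'$ is stable under $e$. A second application of Lemma \ref{idem}(1) gives
\[
h(W)=L'\wedge\Ker e=L'\wedge\Ker p_1.
\]
As $p_2h$ is the canonical morphism $P\to X$, this proves \eqref{claim}.

By Lemma \ref{cover}, $L(X;K_1,\dots,K_n)$ is therefore the join of the commutators $\la K_{J_1},\dots,K_{J_s}\ra$, where the $J_j$ are distinct subsets with union $\{1,\dots,n\}$. These families include the partitions, with or without the empty set adjoined. This gives one inequality.

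Conversely, take any list $J_1,\dots,J_s$ with union $\{1,\dots,n\}$, and put $J'_j=J_j\setminus(J_1\cup\dots\cup J_{j-1})$. The non-empty $J'_j$ form a partition $\{I_1,\dots,I_r\}$, and $K_{J_j}\leq K_{J'_j}$ for all $j$. By Proposition \ref{rules}(4), $\la K_{J_1},\dots,K_{J_s}\ra$ lies in $\la K_{I_1},\dots,K_{I_r}\ra$ or in $\la K_{I_1},\dots,K_{I_r},X\ra$.
\end{proof}

\begin{coro}\label{central}
An $n$-fold extension with initial vertex $X$ and kernels $K_1,\dots,K_n$ is central if and only if $\la K_{I_1},\dots,K_{I_r}\ra^X=0$ for every partition of $\{1,\dots,n\}$. In particular, an extension with kernel $K$ is central if and only if $V(K)=0=\la K,X\ra$.\qed
\end{coro}

To answer (Q3) we define, for normal subobjects $K_1,\dots,K_n$ of any object,
\[
[K_1,\dots,K_n]_\B=L(K_1\vee\dots\vee K_n;K_1,\dots,K_n).
\]
The $K_i$ are not required to be the kernels of an $n$-fold extension.

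\begin{coro}\label{relative}
Let $X=K_1\vee\dots\vee K_n$. The commutator $[K_1,\dots,K_n]_\B$ is symmetric and monotone, normal in $X$, and contained in $V(X)\wedge K_1\wedge\dots\wedge K_n$. It satisfies
\[
[K_1,\dots,K_n,X]_\B=[K_1,\dots,K_n]_\B.
\]
For two variables it is the commutator of \cite{EV12}, and
\begin{equation}\label{binary}
[M,N]_\B=V(M\wedge N)\vee\la M,N\ra.
\end{equation}
\end{coro}

\begin{proof}
The first assertions follow from Theorem \ref{main} and Proposition \ref{normal}. Suppose $K_{n+1}=X$. Deleting $n+1$ from a partition leaves the corresponding term unchanged, unless $\{n+1\}$ is a block, in which case Proposition \ref{normal}(1) applies. Every partition of $\{1,\dots,n\}$ arises by deleting $n+1$ from a larger block. This gives the displayed identity.

Finally, Theorem \ref{main} and Proposition \ref{normal}(2) give
\[
[M,N]_\B=V(M\wedge N)\vee\la M\wedge N,M\vee N\ra\vee\la M,N\ra.
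\]
The middle term lies in $\la M,N\ra$ by Proposition \ref{rules}(3) and (4).
\end{proof}

\section{Stability under regular images}

In analogy with the Peiffer product of \cite{CMM}, we put
\[
A\bowtie_\B A'=(A+A')/V(A|A').
\]
This is the image of $A+A'$ in the product of $A\times A'$ with the reflection of $A+A'$ in $\B$. By a \emph{$\B$-multiplication} on $A$ we mean a morphism $A\bowtie_\B A\to A$ which restricts to the identity on both copies of $A$. It exists precisely when $\la A,A\ra=0$. Every object of $\B$ has one, and so does every abelian object, since its codiagonal $\nabla\colon A+A\to A$ factors through $A\times A$.

\begin{theorem}\label{stable}
The following conditions are equivalent:
\begin{enumerate}
\item $[-,-]_\B$ is stable under regular images;
\item every object with a $\B$-multiplication belongs to $\B$;
\item $V(A)=\la A,A\ra$ for every object $A$;
\item $[M,N]_\B=\la M,N\ra$ for all normal subobjects $M$ and $N$;
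\item an extension with domain $X$ and kernel $K$ is central if and only if $\la K,X\ra=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). In $A+A$ let $N_i=\Ker\varepsilon_i$. Corollary \ref{relative} gives $[N_1,N_2]_\B\leq V(A|A)$. Since $N_i$ contains the $i$-th summand, $\nabla(N_i)=A$. Hence
\[
V(A)=[A,A]_\B=\nabla[N_1,N_2]_\B\leq\la A,A\ra\leq V(A).
\]

(3)$\Rightarrow$(4). We have $V(M\wedge N)=\la M\wedge N,M\wedge N\ra\leq\la M,N\ra$, and \eqref{binary} applies.

(4)$\Rightarrow$(1) is Proposition \ref{rules}(1).

(3)$\Rightarrow$(5) follows from Corollary \ref{central}, because $V(K)=\la K,K\ra\leq\la K,X\ra$.

(5)$\Rightarrow$(2). If $\la A,A\ra=0$, then $A\to0$ is central, so $V(A)=0$.

(2)$\Rightarrow$(3). By Proposition \ref{normal}, $\la A,A\ra$ is normal in $A$. The quotient has a $\B$-multiplication by Proposition \ref{rules}(1), so it lies in $\B$. Thus $V(A)\leq\la A,A\ra$.
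\end{proof}

Condition (5) has the same form as the main theorem of \cite{CDGM}. A characterization of that form is thus available exactly when the relative commutator is stable.

\begin{coro}
The objects with a $\B$-multiplication form a Birkhoff subcategory $\B^\sharp$. It is the smallest one which contains $\B$ and whose commutator is stable under regular images.
\end{coro}

\begin{proof}
The functor $V^\sharp(A)=\la A,A\ra$ is a normal subfunctor of the identity, preserves regular epimorphisms, and is contained in $V$. In $A+A$ the commutator of the two summands is $V(A|A)$, so $V(A|A)\leq V^\sharp(A+A)$. Hence $V^\sharp(A|A)=V(A|A)$, and $\B^\sharp$ satisfies condition (3) of Theorem \ref{stable}. If $\B\subseteq\B'$, then a $\B$-multiplication induces a $\B'$-multiplication. So $\B^\sharp\subseteq\B'$ whenever $\B'$ satisfies condition (2).
\end{proof}

\begin{coro}\label{variety}
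Let $\A$ be a semi-abelian variety and $F$ its free algebra on one generator. Then $[-,-]_\B$ is stable under regular images if and only if $V(F)=\la F,F\ra$. If $F$ is abelian, as for groups and Lie algebras, this means that $\B$ contains the abelian objects.
\end{coro}

\begin{proof}
Assume $V(F)=\la F,F\ra$. Any element of $V(A)$ lies in $V(F_1\vee\dots\vee F_m)$ for finitely many one-generated subalgebras $F_j$ of $A$. By Proposition \ref{rules}(3), this is the join of the $V(F_j)=\la F_j,F_j\ra$ and of commutators with at least two entries. All of these lie in $\la A,A\ra$, so Theorem \ref{stable} applies. The converse is clear. Stability forces the abelian objects into $\B$ by condition (2). If they lie in $\B$ and $F$ is abelian, then $V(F)=0$.
\end{proof}

With three or more variables the answer is different, and it no longer depends on the number of variables.

\begin{theorem}\label{stable3}
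The following conditions are equivalent:
\begin{enumerate}
\item the $n$-ary commutator $[-,\dots,-]_\B$ is stable under regular images for some $n\geq3$;
\item it is stable under regular images for all $n\geq 2$;
\item $V(M)=\la M,M\ra$ and $\la M,N\ra=\la M,M,N\ra$ for all subobjects $M$ and $N$ of any object.
\end{enumerate}
In this case $[K_1,\dots,K_n]_\B=\la K_1,\dots,K_n\ra$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). By Corollary \ref{relative}, stability for $n$ variables implies stability for fewer variables. Theorem \ref{stable} then gives the first identity.

Let $p\colon M+M+N\to M+N$ identify the two copies of $M$, and let $K_i=\Ker\varepsilon_i$ in the domain. Then $p(K_1)\wedge p(K_2)$ contains $M$, and $p(K_3)$ contains $N$. By Theorem \ref{main}, stability and Corollary \ref{relative}, we have in $M+N$
\[
\la M,N\ra\leq[p(K_1),p(K_2),p(K_3)]_\B=p[K_1,K_2,K_3]_\B\leq p\bigl(V(M|M|N)\bigr).
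\]
The last term is $\la M,M,N\ra$, and the reverse inequality is Proposition \ref{rules}(4). Proposition \ref{rules}(1) carries the identity to any object containing $M$ and $N$.

(3)$\Rightarrow$(2). Let $N=N_1+\dots+N_s$ with $s\geq1$. By (3), applied in $M+N$, the morphism $V(M|M|N)\to V(M|N)$ is a regular epimorphism. We apply Lemma \ref{idem}(1) to the idempotents which annihilate the $N_j$, and obtain
\[
\la M,N_1,\dots,N_s\ra=\la M,M,N_1,\dots,N_s\ra
\]
for arbitrary subobjects. For $s=0$ this identity is assumed. In each term of Theorem \ref{main} we may therefore repeat $K_I$ as many times as $I$ has elements, and then enlarge the copies to the $K_i$ with $i\in I$. Writing $X=K_1\vee\dots\vee K_n$, we find
\[
[K_1,\dots,K_n]_\B=\la K_1,\dots,K_n\ra^X=\la K_1,\dots,K_n\ra,
\]
which is preserved by regular images.

(2)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{example}
No proper variety of groups satisfies these conditions. Take a free group $N$ with an element $w\neq1$ in $V(N)$, and let $M$ be infinite cyclic on $a$. In the wreath product $X=\mathbb Z[N]\rtimes N$, the element $[a,w]\neq1$ belongs to $\la M,N\ra$. On the other hand, $M*M*N\to X$ factors through $(\mathbb Z[N]\oplus\mathbb Z[N])\rtimes N=X\times_NX$, where $\Ker\varepsilon_1\wedge\Ker\varepsilon_2$ has trivial image. So $\la M,M,N\ra$ is trivial.
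\end{example}

\section{Preservation of joins}

In a coproduct $A+B+C$ we write $\overline A$, $\overline B$, $\overline C$ for the normal closures of the summands, that is, for the kernels of $\varepsilon_1$, $\varepsilon_2$, $\varepsilon_3$.

\begin{theorem}\label{joins}
The commutator $[-,-]_\B$ preserves joins if and only if both of the following conditions hold:
\begin{enumerate}
\item every object with a $\B$-multiplication belongs to $\B$;
\item $V(A|B|C)\leq\la\overline A,\overline B\ra\vee\la\overline A,\overline C\ra$ in $A+B+C$, for all objects $A$, $B$, $C$.
\end{enumerate}
In particular, a relative commutator which preserves joins is stable under regular images.
\end{theorem}

\begin{proof}
Assume that joins are preserved. We first show that $V(A)\leq\la A,A\ra$ for every $A$, which gives (1) by Theorem \ref{stable}. In $P=A+A$, with $q=[1,0]$ and $q'=[0,1]$, consider
\[
M=\Ker\nabla,\qquad N=\Ker q',\qquad N'=\Ker q.
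\]
Then $N\vee N'=P$ and $V(A|A)=V(P)\wedge N\wedge N'$.

We have $q(M)=A$. Indeed, if $\rho$ is the cokernel of $q(M)$, then $\rho q=t\nabla$ for some $t$. Restricting to the second summand gives $t=0$, so $\rho=0$. Now $V(M)\leq[M,P]_\B$ by \eqref{binary}, and $q[M,N']_\B=0$ because $[M,N']_\B\leq N'$. Therefore
\begin{equation}\label{step}
V(A)=q(V(M))\leq q[M,N\vee N']_\B=q[M,N]_\B\leq V(q(M\wedge N))\vee\la A,A\ra.
\end{equation}

Let $D=\nabla(N\wedge N')$, with cokernel $\pi$. The morphism $(q,q')\colon P\to A\times A$ is a regular epimorphism with kernel $N\wedge N'$. So $\pi\nabla=\mu\cdot(q,q')$ for some $\mu$, and $\mu\cdot(1,0)=\pi$. It follows that $\pi\nabla$ and $\pi q$ agree on $N$. Hence $\pi q$ vanishes on $M\wedge N$, that is, $q(M\wedge N)\leq D$. Consequently
\[
V(q(M\wedge N))\leq V(D)=\nabla(V(N\wedge N'))\leq\nabla(V(A|A))=\la A,A\ra,
\]
and \eqref{step} gives $V(A)\leq\la A,A\ra$.

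For the rest of the proof we may thus assume (1), so that $[-,-]_\B=\la-,-\ra$ on normal subobjects. By Proposition \ref{rules}(3), joins are then preserved exactly when
\begin{equation}\label{ternary}
\la M,N,N'\ra\leq\la M,N\ra\vee\la M,N'\ra
\end{equation}
for all normal subobjects $M$, $N$, $N'$ of any object $X$. This implies (2), since $V(A|B|C)\leq\la\overline A,\overline B,\overline C\ra$. Conversely, the canonical morphism $M+N+N'\to X$ sends $\overline M$, $\overline N$, $\overline{N'}$ into $M$, $N$, $N'$, because the latter are normal. It therefore takes (2) to \eqref{ternary}.
\end{proof}

For linear algebras these two conditions reduce to a single one.

\begin{prop}\label{linear}
Let $\A$ be a variety of algebras over a field of characteristic zero, with multilinear operations of arity at least two, and let $\B$ be a subvariety. Then $[-,-]_\B$ preserves joins if and only if, for every algebra $A$, the ideal $V(A)$ is spanned as a vector space by the values of the bilinear identities of $\B$.
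\end{prop}

\begin{proof}
Let $J(n)$ be the space of multilinear identities of $\B$ in the free $\A$-algebra on $x_1,\dots,x_n$. In characteristic zero, free algebras and their verbal ideals are multigraded, and every multihomogeneous identity comes from a multilinear one by identifying variables. We compute commutators from free algebras mapping onto the entries, as Lemma \ref{cover} allows. This shows that $\la M,N\ra$ is spanned by the values $w(a_1,\dots,a_n)$, where $w\in J(n)$, each $a_j$ is taken from $M$ or from $N$, and both choices occur.

Suppose that the condition holds. Each $w\in J(n)$ is then a linear combination of elements $b(u,v)$, with $b\in J(2)$ and $u$, $v$ monomials in complementary sets of variables. For ideals $M$ and $N$, a substitution as above sends one of $u$, $v$ into $M$ and the other into $N$. So $\la M,N\ra$ is spanned by the $b(m,n)$ with $b\in J(2)$, $m\in M$ and $n\in N$. This span is additive in $N$, and it equals $V(A)$ when $M=N=A$. By Theorem \ref{stable}, $[-,-]_\B$ coincides with it, and so preserves joins.

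Conversely, suppose that joins are preserved. For $F$ free on one generator, $V(F)=\la F,F\ra$ lies in degrees at least two, so $J(1)=0$. Let $w\in J(n)$ with $n\geq3$, and let $A$, $B$, $C$ be free on $\{x_1\}$, $\{x_2\}$, $\{x_3,\dots,x_n\}$. Then $w\in V(A|B|C)$. By Proposition \ref{normal}, both $\la\overline A,\overline B\ra$ and $\la\overline A,\overline C\ra$ are ideals of $\overline A$, so their join is their sum.

By Theorem \ref{joins}, $w$ is thus a linear combination of elements $w'(u_1,\dots,u_m)$ with $w'\in J(m)$, where the monomials $u_j$ all lie in $\overline A\cup\overline B$ or all lie in $\overline A\cup\overline C$. Taking the multilinear component, we may assume that each variable occurs exactly once in each such element. If $m=n$, the $u_j$ are the variables themselves. This is impossible, as $x_3\notin\overline A\cup\overline B$ and $x_2\notin\overline A\cup\overline C$. Hence $m<n$, and we conclude by induction on $n$.
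\end{proof}

\begin{example}
Work in characteristic zero. The commutator of Leibniz algebras relative to Lie algebras preserves joins, since the squares span an ideal. The commutator of associative algebras relative to commutative ones is stable, by Corollary \ref{variety}. It does not preserve joins, since $(xy-yx)z$ is not a sum of commutators in the free algebra. Among the proper varieties of Lie algebras, only the variety of all abelian algebras gives a commutator which preserves joins.
\end{example}

The usual commutator of groups is similarly exceptional.

\begin{prop}\label{groups}
Let $\B$ be a variety of groups containing a non-abelian finite group. If $[-,-]_\B$ preserves joins, then $\B$ is the variety of all groups.
\end{prop}

\begin{proof}
By Theorems \ref{joins} and \ref{stable}, $\B$ contains the abelian groups and $[-,-]_\B=\la-,-\ra$. Let $p$ and $q$ be primes, possibly equal, and let $Q$ be a finite $q$-group acting faithfully on an $\F_p$-vector space $M$. Call $g\in Q$ \emph{good} if $M\rtimes C_g\in\B$, where $C_g$ is the cyclic group generated by $g$. We claim that $Q\in\B$ as soon as $Q$ is generated by good elements.

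We first show that $\la M,M\rtimes Q\ra$ is trivial, by induction on the order of $Q$. If $Q$ is cyclic, it is generated by one good element and this is clear. Otherwise, the normal closure $N_g$ of each good element $g$ is a proper subgroup generated by good elements. So $\la M,M\rtimes N_g\ra$ is trivial, and preservation of joins completes the induction. Proposition \ref{rules}(3) now gives $V(M\rtimes Q)=V(Q)$. This normal subgroup meets $M$ trivially, so it centralizes $M$. As the action is faithful, $V(Q)$ is trivial, which proves the claim.

Let $G$ be a non-abelian finite group in $\B$ of least order. Its proper subgroups and proper quotients are abelian. By \cite{MiMo}, either $G$ is nilpotent, or $G=M_0\rtimes C_q$ with $M_0$ a non-trivial irreducible module over $\F_p$ for the group $C_q$ of order $q$, where $p\neq q$.

In the second case, let $Q$ be a Sylow $q$-subgroup of the symmetric group of degree $q^k$, and $M=\F_p[Q]$. This group is generated by elements $g$ of order $q$. As a $C_g$-module, $M$ is a sum of irreducible modules, and the semi-direct product of each of them with $C_g$ is abelian or isomorphic to $G$. Since $M\rtimes C_g$ embeds in the product of these groups, $g$ is good.

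In the first case, let $F$ be free of countable rank. The image of $V(F)$ in $\gamma_2F/\gamma_3F\cong\Lambda^2(F/\gamma_2F)$ is stable under all endomorphisms of $F$. It therefore consists of the multiples of some integer $m\geq0$, and $m\neq1$ because $G\in\B$. For a prime $p$ dividing $m$, the unitriangular group $UT_3(\F_p)$ then lies in $\B$. Put $q=p$, $Q=UT_k(\F_p)$ and $M=\F_p^k$. The group $Q$ is generated by transvections $g$. These are good, because $M\rtimes C_g$ is the product of $UT_3(\F_p)$ with an abelian group.

In either case $\B$ contains all finite $q$-groups. It then contains the free groups, which are residually finite $q$-groups.
\end{proof}

\begin{rem}
There are non-abelian varieties of groups whose finite members are all abelian \cite{Ol}. The criterion of Theorem \ref{joins} applies to them, but we have not determined whether any of them satisfies it.
\end{rem}

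\section{Hopf formulas for higher homology}

Assume now that $\A$ has enough regular projectives. An \emph{$n$-fold presentation} of an object $Z$ is an $n$-fold extension with terminal vertex $Z$ whose other vertices are projective. Let $P$ be its initial vertex and $K_1,\dots,K_n$ its kernels. By \cite{EGV,Ev10}, the quotient of $V(P)\wedge K_1\wedge\dots\wedge K_n$ by $L(P;K_1,\dots,K_n)$ depends only on $Z$. It is the homology object $H_{n+1}(Z,\B)$, and it agrees with cotriple homology when $\A$ is monadic over sets. Theorem \ref{main} gives the following extension of the formula of Brown and Ellis \cite{BE}.

\begin{coro}
For every Birkhoff subcategory $\B$ and every $n\geq1$,
\[
H_{n+1}(Z,\B)\cong\frac{V(P)\wedge K_1\wedge\dots\wedge K_n}{\bigvee\la K_{I_1},\dots,K_{I_r}\ra^P},
\]
where the join runs over the partitions of $\{1,\dots,n\}$.\qed
\end{coro}

\begin{rem}
In a variety, the denominator can be read off from the identities. By Lemma \ref{cover}, $\la M_1,\dots,M_r\ra$ is the set of the values $w(\mathbf m_1,\dots,\mathbf m_r)$, with $\mathbf m_i$ a tuple of elements of $M_i$. Here $w$ runs over the terms in $r$ blocks of variables which vanish identically in $\B$, and which vanish identically in $\A$ as soon as one block is set to zero.
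\end{rem}

We end with nilpotent objects. For $c\geq1$, let $\B$ be the Birkhoff subcategory given by the Higgins commutator $V(X)=\la X,\dots,X\ra_0$ with $c+1$ entries. Its one-dimensional central extensions are studied in \cite{GGV}. The next result covers all dimensions, and does not require projectives.

\begin{prop}
For this subcategory, $L(X;K_1,\dots,K_n)$ is the join of the Higgins commutators $\la K_{I_1},\dots,K_{I_s}\ra_0$, where $s\geq c+1$ and $I_1,\dots,I_s$ are subsets, possibly empty, with union $\{1,\dots,n\}$.
\end{prop}

\begin{proof}
Let $s\geq c+1$. In $M_1+\dots+M_s$, the Higgins commutator of the summands lies in $V(M_1+\dots+M_s)$, by Proposition \ref{rules}(4) for $\B=0$. So $\la M_1,\dots,M_s\ra_0=\la M_1,\dots,M_s\ra$ for all subobjects $M_j$. By the last paragraph of the proof of Theorem \ref{main}, the given commutators then lie in $L(X;K_1,\dots,K_n)$.

For the converse, take $P$, $e_i$ and $W$ as in \eqref{claim}, and let $Q$ be the sum of $c+1$ copies of $P$. Let $T\leq Q$ be the meet of the kernels of the $c+1$ idempotents which annihilate one copy. By definition, $V(P)$ is the image of $T$ under the codiagonal. Each $e_i$ acts on all the copies at once and preserves $T$. By Lemma \ref{idem}(1), $W$ is the image of $T\wedge\bigwedge_i\Ker e_i$. We now apply Lemma \ref{cover}, for $\B=0$, to the summands $K_I$ of $Q$. It expresses the image of $W$ in $X$ as a join of Higgins commutators. Each of them has an entry from every copy of $P$ and, for every $i$, an entry $K_I$ with $i\in I$. They are therefore of the stated form.
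\end{proof}

\end{document}
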